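\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\T}{\mathcal T_h}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Pj}{\mathsf P}
\newcommand{\I}{\mathsf I}
\newcommand{\dK}{\partial K}
\newcommand{\dT}{\partial\mathcal T_h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Optimal convergence of reduced HDG, Crouzeix--Raviart and
Raviart--Thomas methods on meshes with slivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delaunay refinement produces tetrahedral meshes in which the ratio of circumradius
to shortest edge is bounded. Such meshes may contain slivers, which are
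arbitrarily flat elements that violate both the chunkiness and the maximum angle
condition. We prove that slivers do not affect the accuracy of the hybridized
discontinuous Galerkin (HDG) method with reduced stabilization. For the Poisson
equation and for every degree, we obtain optimal error estimates whose constants
do not depend on the flatness, the number or the arrangement of the slivers. The
same holds for the unmodified Crouzeix--Raviart method and for the
Raviart--Thomas methods of all orders. On the same class of meshes, conforming
Lagrange elements can lose a full order, and the linear ones need not converge.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a convex polyhedron and let $f\in L^2(\Omega)$.
Our model problem is
\begin{equation}\label{poisson}
 -\Delta u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
We ask on which tetrahedral meshes the methods with unknowns on the faces converge
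at the optimal rate.

HDG methods were developed in a unified form in \cite{CGL}. The reduced
stabilization, which combines element unknowns of degree $k$ with face unknowns of
degree $k-1$, goes back to Lehrenfeld \cite{Le}. Oikawa \cite{Oi} proved its
optimal convergence under the chunkiness condition and showed that for $k=1$ the
face unknown is given by the Crouzeix--Raviart solution \cite{CR}.

Chunkiness is difficult to enforce in three dimensions. What Delaunay refinement
guarantees is a bound on the ratio of circumradius to shortest edge \cite{Sh}. This
bound excludes every kind of degenerate tetrahedron except the \emph{sliver}, whose
four vertices are well spaced near a circle. Slivers can be removed by further
processing \cite{CDEFT,LT}, but the angles that these algorithms guarantee are very
small. Slivers are known to be harmless for the control volume method on the
Voronoi diagram \cite{MTTW}, which does not use the tetrahedra as elements.

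The finite element theory for degenerate elements does not cover them. The maximum
angle condition \cite{BA,Kr} is sufficient for the Crouzeix--Raviart and
Raviart--Thomas methods \cite{AD,AADL}, but a sliver has two dihedral angles close
to $\pi$. In two dimensions a bound on the circumradius suffices \cite{KT}. In the
three-dimensional estimates of \cite{IKT} it is replaced by a quantity that blows
up on slivers. Some condition is needed, since the Crouzeix--Raviart method can
diverge on distorted meshes \cite{Os}. Conforming methods tolerate degenerate
elements in special arrangements or in isolated groups \cite{HKK,Ku,DLL}.
Otherwise one changes the scheme \cite{QKLMR} or merges elements into polytopes
\cite{CDGH,DY}.

We show that the radius--edge bound alone is sufficient for the reduced HDG,
Crouzeix--Raviart and Raviart--Thomas methods. Neither the mesh nor the scheme has
to be repaired. On every mesh with this bound, the energy error is $O(h^k)$ for
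$u\in W^{k+1,\infty}(\Omega)$. If the mesh is Delaunay, with arbitrary grading, or
if it is quasi-uniform, we obtain the usual estimate in terms of local mesh sizes
and $H^{k+1}$ seminorms, and the $L^2$-error of the symmetric HDG scheme is
$O(h^{k+1})$. In contrast, we construct Delaunay meshes with radius--edge ratio at
most $2$ on which conforming elements of degree $k$ have an error of at least
$ch^{k-1}$.

As in \cite{Ku,DLL}, we approximate the solution by a single polynomial on a group
of degenerate elements. The new difficulty is that our groups are not isolated.
They may meet along edges and form sheets that cross the whole domain. Moreover, for
$k=1$ a flat group transmits only one number, namely an average, from one of its
sides to the other. We prove a Poincar\'e inequality that holds in spite of this.
It rests on two elementary properties of polygons inscribed in a circle, and this
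is where the bound on the circumradius is essential.

Sect.~2 describes the geometry of the meshes, and Sect.~3 recalls the methods. The
Poincar\'e inequality is proved in Sect.~4 and the error estimates in Sect.~5.
Sect.~6 contains the counterexample for conforming elements, and Sect.~7 concludes.

\section{Preliminaries and notation}

\subsection{Radius--edge condition}
Let $\T$ be a conforming mesh of $\Omega$ by closed tetrahedra. An element $K$ has
diameter $h_K$, shortest edge length $\ell_K$, circumcenter $c_K$ and circumradius
$R_K$, and $h=\max h_K$. We assume throughout that
\begin{equation}\label{re}
 R_K\le\gamma\,\ell_K\qquad\forall K\in\T .
\end{equation}
Some of the results use the following additional hypothesis.
\begin{itemize}
\item[(H)] The mesh is Delaunay (no open circumball contains a vertex), or it is
quasi-uniform.
\end{itemize}
We write $a\lesssim b$ or $a=O(b)$ for an inequality whose constant depends only on
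$\gamma$, on $\Omega$, on the degree and parameters of the method and, if it is
assumed, on the constant of quasi-uniformity. The notation $a\simeq b$ means
$a\lesssim b\lesssim a$.

By \eqref{re}, $\ell_K\simeq h_K\simeq R_K$, and all faces are uniformly
shape-regular triangles. The \emph{flatness}
\[
 \phi_K=|K|/h_K^3
\]
is not bounded below. For example, the points $(\sigma_1,\sigma_2,\sigma_1\sigma_2t)$
with $\sigma_1,\sigma_2=\pm1$ span a tetrahedron that satisfies \eqref{re} uniformly
as $t\to0$.

\subsection{Finite element spaces and projections}
Let $k\ge1$, and let $V_h$ be the space of element-wise polynomials of degree at
most $k$. Let $M_h$ be the space of face-wise polynomials of degree at most $k-1$
that vanish on $\partial\Omega$, and put $\bm V_h=V_h\times M_h$. On each face, $\Pj$
is the $L^2$-projection onto the polynomials of degree at most $k-1$. Derivatives are
taken element-wise, and $n$ is the outer unit normal. We write $\|\cdot\|_S$ for the
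norm of $L^2(S)$, and
\[
 (v,w)=\sum_{K\in\T}\int_Kvw,\qquad \an{v,w}_{\dT}=\sum_{K\in\T}\int_{\dK}vw .
\]

\subsection{Mesh-dependent norms}
Put $\mu_K=|\dK|/|K|$. For a pair $\bm v=\{v,\hat v\}$, define
\[
 \enorm{\bm v}_K^2=\|\nabla v\|_K^2+\mu_K\|\Pj(\hat v-v)\|_{\dK}^2,\qquad
 \enorm{\bm v}^2=\sum_K\enorm{\bm v}_K^2 .
\]
This is a norm on $\bm V_h$. On every tetrahedron we have \cite{WH}
\begin{equation}\label{wh}
 \|\nabla v\|_{\dK}^2\le\kappa\mu_K\|\nabla v\|_K^2\quad\forall v\in V_h,
 \qquad \kappa=k(k+2)/3 .
\end{equation}
The errors will be compared with
$E_m(u)=\bigl(\sum_Kh_K^{2m}|u|_{H^{m+1}(K)}^2\bigr)^{1/2}$.

\subsection{Local mesh size}
For Delaunay meshes, statements like the next one are known \cite{MTTW,CDEFT}. We
give a proof that uses only \eqref{re}.

\begin{lemma}\label{size}
There is a function $g$ on $\overline\Omega$ with $|\nabla g|\lesssim1$ and
$g\simeq h_K$ on each $K$. If $a$ is a vertex of $K$ and $b$ is any other vertex of
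the mesh, then $|a-b|\gtrsim h_K$.
\end{lemma}

\begin{proof}
Let $Q$ be the piecewise linear interpolant of $|x|^2$ minus $|x|^2$. It is
continuous. On an element $K$ with vertices $x_i$ and barycentric coordinates
$\lambda_i$,
\begin{equation}\label{Q}
 Q(x)=R_K^2-|x-c_K|^2=\sum_{i<j}\lambda_i\lambda_j|x_i-x_j|^2 .
\end{equation}
Let $b$ be a vertex with the largest coordinate $\lambda_b$ at $x$. The last sum is
at least $\ell_K^2(1-\lambda_b)/2$, and $|x-b|\le(1-\lambda_b)h_K$. Hence, for every
vertex $a$ of $K$,
\begin{equation}\label{Q2}
 h_K|x-b|\lesssim Q(x)\le2R_K|x-a| .
\end{equation}
If $x$ lies in the face opposite to $a$, then $b\ne a$, and \eqref{Q2} gives
$\ell_K\le|x-a|+|x-b|\lesssim|x-a|$.

Fix a vertex $a$, and let $\varphi(t)$ be the derivative of $Q$ at $a$ in a unit
direction $t$ of the tangent cone of $\Omega$. The function $\varphi$ is continuous.
If $t$ points into $K$, then $\varphi(t)=2(c_K-a)\cdot t$, and
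$\varphi(t)\simeq h_K$ by \eqref{Q2}. Thus $\log\varphi$ has a uniformly bounded
gradient on the unit sphere. Any two directions of the convex tangent cone are
joined in it by a spherical path of length at most $2\pi$. Therefore all elements at
$a$ have comparable diameters. Let $h_a$ be the largest of them.

A segment starting at $a$ can reach an element not containing $a$ only through a
face opposite to $a$. So there is $\delta\simeq1$ such that the ball
$B(a,\delta h_a)$ meets only elements containing $a$. This proves the second
assertion. Now put
\[
 g(x)=\max\Bigl\{\sqrt{Q(x)},\ \max_a\,(\delta h_a-|x-a|)\Bigr\}.
\]
On $K$ we have $g\lesssim h_K$. If $x\in K$ is within $\delta h_K/2$ of a vertex of
$K$, the second entry is $\gtrsim h_K$. Otherwise the first one is, by \eqref{Q2}.
Finally, $|\nabla(g^2)|\lesssim h_K\simeq g$ on $K$.
\end{proof}

The usual packing arguments now apply. Each vertex belongs to $O(1)$ elements, and
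$\sum_Kh_K^3\lesssim1$. For $N\ge1$, a ball of radius $Nr$ meets $O(N^3)$ elements of
diameter $\simeq r$.

\subsection{Clusters of slivers}
For a set $C$ of elements, let $h_C$ be the largest of their diameters. We also
write $C$ for their union. In this subsection the implied constants do not depend
on $\eps$ or on the number $A$ introduced below.

\begin{lemma}\label{circle}
There is an integer $L\simeq1$ with the following property for all sufficiently
small $\eps$. Let $C$ be a face-connected set of elements with $\phi_K\le\eps$. Then
$C$ has at most $L$ elements, all of diameter $\simeq h_C$. Its vertices lie within
$O(\eps h_C)$ of the circumcircle $\Gamma$ of any one of its faces.
\end{lemma}

\begin{proof}
Let $F$ be a face of $K\in C$. The fourth vertex of $K$ is within $O(\eps h_K)$ of
the plane of $F$ and lies on the circumsphere. Hence it is within $O(\eps h_K)$ of
the circumcircle of $F$. The faces are shape-regular, so their four circumcircles
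are within $O(\eps h_K)$ of each other.

Let $r$ be the radius of $\Gamma$. Consider a face-connected subset of $C$ with $j$
elements that contains the chosen face. By induction, the circumcircles of all its
faces are within $C_j\eps r$ of $\Gamma$, where $C_j$ depends on $j$. If $C_j\eps$ is
small, all its elements have diameter $\simeq r$ and lie in a ball of radius $O(r)$,
with constants independent of $j$. By packing, $j\le L$ with $L$ independent of $j$.
Choosing $\eps$ so that $C_{L+1}\eps$ is small excludes $j=L+1$.
\end{proof}

We call the plane of $\Gamma$ horizontal and its unit normal $n_C$ vertical. The
vertices of $C$ are at mutual distances $\simeq h_C$. Their vertical projections are
therefore the vertices of a strictly convex polygon $\Pi_C$, and all faces of $C$ have
normals $\pm n_C+O(\eps)$. A face that belongs to exactly one element of $C$ is an
\emph{outer face}. It is a \emph{top face} or a \emph{bottom face} according to the
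sign of $n\cdot n_C$.

Let $A\ge2$. A set $C$ as in Lemma~\ref{circle} is a \emph{cluster} with parameter
$\eps$ if every other element that shares a face with $C$ has $\phi_K>A\eps$. A family
of clusters is \emph{separated} if no two of them have an element or a face in
common. From now on, all parameters are at most a small number $\eps_*$. It will be
decreased finitely many times, depending only on the data listed after (H).

\begin{lemma}\label{cluster}
For a sufficiently large $A\simeq1$ and sufficiently small $\eps_*$, the following
statements hold.
\begin{enumerate}
\item[(i)] The top faces of a cluster $C$ project onto a triangulation of $\Pi_C$,
and so do the bottom faces.
\end{enumerate}
Call the mesh edges over the sides of $\Pi_C$ \emph{rim edges}, and the other edges
of these two triangulations \emph{chords}.
\begin{enumerate}
\item[(ii)] No chord belongs to both triangulations. No edge is a chord of two
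clusters of a separated family.
\item[(iii)] For every $\eps\le\eps_*$ there is a separated family $\Cl(\eps)$ of
clusters, with parameters at most $\eps$, that covers all elements with
$\phi_K\le A^{-L}\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eps$ be the parameter of $C$. Suppose that an element $K''\in C$ lies above
a top face $F$ on some open set of vertical lines. By convexity it then lies above
$F$ on the whole overlap of their projections. Both projections are spanned by well
spaced points near $\Gamma$, so this overlap contains a disc of radius
$\gtrsim h_C$. The face $F$ is not on $\partial\Omega$, because $\Omega$ is convex.
The element $K'$ on top of $F$ has height $\gtrsim A\eps h_C$. Over the center of
the disc, it therefore contains a vertical segment of length $\gtrsim A\eps h_C$
that starts on $F$. But $C$ lies in a horizontal slab of thickness $O(\eps h_C)$.
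For large $A$, the interiors of $K'$ and $K''$ would meet, which is impossible.

Hence almost every vertical line that meets $C$ meets it in one segment, and the
projected top faces tile the projection of $C$. This projection has a connected
interior. Non-overlapping triangles with vertices in strictly convex position can
meet only in common vertices or edges. So the tiles are glued along edges, and
their union is a convex polygon, which must be $\Pi_C$. The same argument applies
to the bottom faces.

(ii) If a chord belonged to both triangulations, $C$ would have zero thickness
along it. No element of $C$ could then cross it in projection, and $C$ would not be
face-connected. Thus exactly two outer faces contain a given chord $e$, and $C$
fills a sector of angle $\pi+O(\eps)$ around $e$.

Suppose that $e$ is also a chord of a second cluster, with parameter
$\eps'\le\eps$. Then $e\not\subset\partial\Omega$, since the angle of $\Omega$ along
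$\partial\Omega$ is at most $\pi$. An element next to the sector of $C$ belongs to
neither cluster. Its dihedral angle at $e$ is at least a constant times its
flatness, hence $\gtrsim A\eps$. For large $A$ the angles around $e$ add up to more
than $2\pi$, a contradiction.

(iii) Put $\eps_j=A^{j-L}\eps$ for $0\le j\le L$, and let $\phi_K\le\eps_0$. The
face-connected component of $\{K':\phi_{K'}\le\eps_j\}$ that contains $K$ increases
with $j$ and has at most $L$ elements. So it is the same for two consecutive indices
$j$ and $j+1$, and it is then a cluster with parameter $\eps_j$. Two clusters obtained
in this way are nested if they have an element or a face in common. Keep the maximal
ones.
\end{proof}

A chord $e$ of $C$ cuts $\Pi_C$ into two parts. For a rim edge $e'$ of $C$, define
\[
 \lambda(e,e')=\frac{\text{area of the part that does not contain $e'$}}{|\Pi_C|}
 \simeq1 .
\]

\begin{lemma}[Inscribed polygons]\label{polygon}
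Let $e$ be a chord of a cluster $C$ with parameter $\eps$. Then
\begin{equation}\label{squares}
 \sum_{e'\text{ rim edge of }C}\lambda(e,e')\,|e'|^2\le(1+O(\eps))\,|e|^2 .
\end{equation}
Moreover, at each endpoint of $e$ there is a rim edge of $C$ that is shorter than
$e$.
\end{lemma}

\begin{proof}
Moving the vertices onto $\Gamma$ changes all lengths and areas by factors
$1+O(\eps)$. So assume that they lie on $\Gamma$. For $i=1,2$, let $A_i$ be the area
of the $i$-th part and $S_i$ the sum of the squared lengths of its rim edges. Let
$\beta_i$ be the angle under which $e$ is seen from the arc of that part. Then
$\beta_1+\beta_2=\pi$.

Triangulate the $i$-th part, and take as the base of each triangle its side facing
$e$. A triangle $T$ with base $b$, other sides $p,q$ and apex angle $\beta$ satisfies
$p^2+q^2-b^2=4|T|\cot\beta$. Its apex lies on a subarc of the $i$-th arc, so
$\beta\ge\beta_i$. Summing over the triangles gives $S_i-|e|^2\le4A_i\cot\beta_i$.
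Since $\cot\beta_1+\cot\beta_2=0$, we obtain
\[
 A_2S_1+A_1S_2\le(A_1+A_2)|e|^2 ,
\]
which is \eqref{squares}.

The distance from an endpoint of $e$ to a point of $\Gamma$ is $2r\sin(\theta/2)$,
where $r$ is the radius and $\theta\in(0,2\pi)$ is the central angle. This function
is strictly concave. The angle of $e$ lies between those of the two rim edges at
that endpoint, at a distance $\simeq1$ from both. So one of these edges is shorter
than $e$ by an amount $\gtrsim h_C$, and it remains shorter when the vertices are
moved back.
\end{proof}

\subsection{Approximation property}
Put $\Cl=\Cl(\eps_*)$. The elements outside these clusters are called
\emph{regular}. They satisfy $\phi_K>A^{-L}\eps_*$, so they are uniformly
shape-regular. A \emph{cell} $Z$ is a cluster of $\Cl$ or a single regular element,
and $\partial Z$ is the union of its outer faces. The cells are used only in the
analysis.

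\begin{lemma}\label{approx}
Let $1\le m\le k$ and $u\in H^{m+1}(\Omega)\cap H_0^1(\Omega)$. There is
$\bm w=\{w,\hat w\}\in\bm V_h$, with $w$ a single polynomial on each cell, such that
$\eta=u-w$ and
\[
 D_Z^2=\sum_{K\in Z}\Bigl(\|\nabla\eta\|_K^2+h_K^2\|\Delta\eta\|_K^2
 +h_K\|\nabla\eta\|_{\dK}^2+h_K^{-1}\|\eta\|_{\dK}^2
 +\mu_K\|\Pj(\hat w-w)\|_{\dK}^2\Bigr)
\]
satisfy $\sum_ZD_Z^2\lesssim E_m(u)^2$. If $u\in W^{m+1,\infty}(\Omega)$, then also
$D_Z\lesssim h_Z^{m+3/2}|u|_{W^{m+1,\infty}(\Omega)}$.
\end{lemma}

\begin{proof}
For a regular element put $N_Z=Z$. For a cluster put
\[
 N_Z=\{x\in\Omega:\dist(x,\operatorname{conv}Z)<\delta h_Z\}.
\]
By Lemma~\ref{cluster}(i), the convex hull of $Z$ is within $O(\eps_*h_Z)$ of $Z$. For
a small fixed $\delta$, Lemma~\ref{size} then shows that all elements meeting $N_Z$
have diameter $\simeq h_Z$. Hence each element meets $O(1)$ of the sets $N_Z$.

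Each $N_Z$ is convex and contains a ball of radius $\gtrsim h_Z$. The Bramble--Hilbert
lemma \cite{BS} gives a polynomial $w_Z$ of degree $m$ with
\[
 |u-w_Z|_{H^j(N_Z)}\lesssim h_Z^{m+1-j}|u|_{H^{m+1}(N_Z)},\qquad j=0,1,2 .
\]
Every face of an element of $Z$ is the base of a shape-regular tetrahedron in
$\overline{N_Z}$. So the usual scaled trace estimates hold on all these faces.

Suppose that a cluster has a face $F$ on $\partial\Omega$. Its faces are nearly
coplanar and $\Omega$ is a fixed convex polyhedron. For small $\eps_*$, all its
boundary faces therefore lie in the plane of $F$. Subtract from $w_Z$ its restriction
to this plane, extended as a constant in the normal direction. Since
$\|w_Z\|_F=\|u-w_Z\|_F$, equivalence of norms on polynomials shows that the above
estimates are preserved. Now $w_Z$ vanishes on the boundary faces of $Z$.

Set $w=w_Z$ on each cell. Set $\hat w=\Pj w_Z$ on all faces of the elements of a
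cluster $Z$, and $\hat w=\Pj u$ on the other faces. This defines an element of $M_h$,
because $\Cl$ is separated. The last term of $D_Z^2$ vanishes on clusters. On regular
elements we have $\mu_K\simeq h_K^{-1}$, and that term is bounded by the trace
estimates for the element and the adjacent clusters.
\end{proof}

\section{The methods}

\subsection{Reduced HDG scheme}
Let $s\in\mathbb R$, and let $\tau=\tau_0\mu_K$ on $\dK$. The scheme of \cite{Le,Oi}
seeks $\bm u_h=\{u_h,\hat u_h\}\in\bm V_h$ such that
\begin{equation}\label{hdg}
 B_h(\bm u_h,\bm v)=(f,v)\qquad\forall\bm v=\{v,\hat v\}\in\bm V_h,
\end{equation}
where
\[
 B_h(\bm w,\bm v)=(\nabla w,\nabla v)+\an{\partial_nw,\hat v-v}_{\dT}
 +s\an{\partial_nv,\hat w-w}_{\dT}+\an{\tau\Pj(\hat w-w),\Pj(\hat v-v)}_{\dT}.
\]
The weight $\mu_K$ is the one in the trace inequality \eqref{wh}. On chunky elements
it is comparable to $h_K^{-1}$. We assume that $\tau_0>0$ and
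$\tau_0\ge\kappa(1+s)^2$. On each face, $\partial_nv$ has degree at most $k-1$ for
$v\in V_h$. Hence \eqref{wh} and Young's inequality give, on any mesh,
\begin{equation}\label{coer}
 B_h(\bm v,\bm v)\ge\tfrac12\min\{1,\tau_0\}\,\enorm{\bm v}^2
 \qquad\forall\bm v\in\bm V_h .
\end{equation}
In particular, \eqref{hdg} has a unique solution.

\subsection{Crouzeix--Raviart and Raviart--Thomas methods}
The Crouzeix--Raviart space consists of the element-wise linear functions whose face
means are single-valued and vanish on $\partial\Omega$. The solution $u_{\rm CR}$
satisfies $(\nabla u_{\rm CR},\nabla v)=(f,v)$ for all $v$ in this space.

Let $RT(K)=\mathcal P_{k-1}(K)^3+x\,\mathcal P_{k-1}(K)$. For an element-wise
polynomial $v$ of degree at most $k-1$ and for $\hat v\in M_h$, define
$G\bm v|_K\in RT(K)$ by
\begin{equation}\label{G}
 \int_KG\bm v\cdot\rho=-\int_Kv\dv\rho+\int_{\dK}\hat v\,\rho\cdot n
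 \qquad\forall\rho\in RT(K).
\end{equation}
By hybridization \cite{AB}, the Raviart--Thomas approximation of $\nabla u$ is
$\sigma_h=G\bm p_h$, where the pair $\bm p_h$ solves $(G\bm p_h,G\bm v)=(f,v)$ for all
such $\bm v$.

\section{A Poincar\'e inequality across slivers}

\subsection{Oscillation of face values}
Let $a=(a_F)$ be real numbers attached to the faces. For an element $K$, let
$\delta_K(a)$ be the largest difference between the values on its four faces. For a
cluster $C$, let $\osc_C(a)$ be the largest difference between the values on its outer
faces. Let $\bar a^+$ and $\bar a^-$ be the means of $a$ over the top and the bottom
faces, weighted by projected area, and put
\[
 \delta_C(a)=|\bar a^+-\bar a^-| .
\]
We shall see that the energy in a cluster controls $\delta_C(a)$, whereas the error
analysis needs $\osc_C(a)$. The next lemma closes this gap.

\begin{lemma}\label{key}
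Let $\Cl'$ be a separated family of clusters, and let $a_F=0$ on the faces in
$\partial\Omega$. Let $Z$ run over the clusters of $\Cl'$ and the elements outside
them. Then
\begin{equation}\label{l1}
 \sum_{C\in\Cl'}h_C^2\osc_C(a)\lesssim\sum_Zh_Z^2\,\delta_Z(a).
\end{equation}
Under {\rm(H)}, we also have
\begin{equation}\label{l2}
 \sum_{C\in\Cl'}h_C\osc_C(a)^2\lesssim\sum_Zh_Z\,\delta_Z(a)^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an inequality for each chord.}
Each chord $e$ belongs to exactly one cluster and to exactly two of its outer faces.
Let $m_e$ be the absolute difference of the values on these two faces. Then
\begin{equation}\label{oscm}
 \osc_C(a)\le\delta_C(a)+\sum_{e\text{ chord of }C}m_e .
\end{equation}
Let $e'$ be a rim edge of $C$, and let $F^+$ and $F^-$ be the top and the bottom face
at $e'$. The difference $a_{F^+}-\bar a^+$ is the weighted mean of $a_{F^+}-a_F$ over
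the top faces $F$. Each of these terms is bounded by the sum of the $m_e$ over the
top chords that separate $F$ from $F^+$. A chord $e$ thus receives the total weight
$\lambda(e,e')$. Treating the bottom faces in the same way, we get
\begin{equation}\label{rim}
 |a_{F^+}-a_{F^-}|\le\delta_C(a)+\sum_{e\text{ chord of }C}\lambda(e,e')\,m_e .
\end{equation}

Now let $e'$ be a chord of some cluster, and go around $e'$ from face to face. The
increments of $a$ add up to zero. This is also true for $e'\subset\partial\Omega$,
since the first and the last value then vanish. The sector of the cluster of $e'$
contributes $\pm m_{e'}$. Any other cluster containing $e'$ has it as a rim edge, by
Lemma~\ref{cluster}(ii), and its contribution is bounded by \eqref{rim}. Each
remaining element contributes at most $\delta_K(a)$. Set $\lambda(e,e')=0$ unless $e'$
is a rim edge of the cluster of $e$. Then, for all chords $e'$,
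\begin{equation}\label{rec}
 m_{e'}\le\sum_{e\text{ chord}}\lambda(e,e')\,m_e+r_{e'},\qquad
 r_{e'}=\sum_{Z\supset e'}\delta_Z(a).
\end{equation}

\emph{Step 2: contraction.}
Put $p(e,e')=\lambda(e,e')|e'|^2/|e|^2$. By \eqref{squares}, the sum of $p(e,e')$ over
all rim edges $e'$ is at most $1+O(\eps_*)$. After division by this factor, $p$
describes a random walk on edges, possibly with loss of mass. The walk stops when it
reaches an edge that is not a chord, and each possible step has probability at least
some $c\simeq1$.

Start at a chord and fix one of its endpoints. By Lemma~\ref{polygon}, the walk can
step to a shorter edge at the same vertex, and it can repeat this as long as it is on
a chord. A vertex has at most $N_0\simeq1$ edges. So the walk stops within $N_0$ steps
with probability at least $c^{N_0}$. From now on, regard $p$ as a matrix indexed by
chords only. For small $\eps_*$ we have shown that
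\begin{equation}\label{contr}
 \sum_{e'}p^{N_0}(e,e')\le(1+O(\eps_*))^{N_0}(1-c^{N_0})\le\theta
 \qquad\text{for all chords }e,
\end{equation}
where $\theta=1-c^{N_0}/2<1$. With $y_e=|e|^2m_e$, inequality \eqref{rec} reads
$y\le p^{\mathsf T}y+(|e|^2r_e)_e$ componentwise. Iterating it $N_0$ times and summing
over the chords, we find $(1-\theta)\sum_ey_e\lesssim\sum_e|e|^2r_e$. Together with
\eqref{oscm}, this proves \eqref{l1}.

\emph{Step 3: the quadratic estimate.}
Call a sequence of chords $e_0,\dots,e_N$ a chain if $p(e_j,e_{j+1})>0$ for all $j<N$.
We claim that for every $N$, if $\eps_*$ is small enough depending on $N$, each chain
satisfies
\begin{equation}\label{chain}
 |e_j|\simeq|e_0|\quad(0\le j\le N),\quad\text{with constants independent of $N$.}
\end{equation}
Assume this for the moment. With $z_e=|e|^{1/2}m_e$, inequality \eqref{rec} reads
\[
 z\le q^{\mathsf T}z+(|e|^{1/2}r_e)_e,\qquad q(e,e')=p(e,e')\,(|e|/|e'|)^{3/2}.
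\]
By \eqref{contr} and \eqref{chain}, the entries of $q^N$ are $O(\theta^{N/N_0})$. By
packing, each row and each column of $q^N$ has $O(N^3)$ nonzero entries. Fix $N$ so
large that the spectral norm of $q^N$ is at most $1/2$. The norm of $q$ is $O(1)$, so
$N$ iterations give $\sum_ez_e^2\lesssim\sum_e|e|r_e^2$. This yields \eqref{l2}.

\emph{Step 4: proof of \eqref{chain}.}
The claim is trivial for quasi-uniform meshes, so let the mesh be Delaunay. Let $C_j$
be the cluster of $e_j$, put $h_j=h_{C_j}$, and choose $K_j\in C_j$. Define
\[
 \pi_j(x)=|x-c_{K_j}|^2-R_{K_j}^2 .
\]
Then $\pi_0\ge0$ at all vertices of the mesh. By Lemma~\ref{circle},
$\pi_j=O(\eps_*h_j^2)$ at the vertices of $C_j$. Let $O_N$ denote a bound whose
constant may depend on $N$. We show by induction on $j$ that
\begin{equation}\label{onsphere}
 \pi_0=O_N(\eps_*h_0^2)\quad\text{at the vertices of }C_j .
\end{equation}
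This is clear for $j=0$. For $j\ge1$, consider the affine function
$\varphi=\pi_0-\pi_j$, whose gradient is $O_N(h_0)$. At the vertices of $C_j$ it is at
least $-O_N(\eps_*h_0^2)$. At the endpoints of $e_j$, which are vertices of $C_{j-1}$,
it is $O_N(\eps_*h_0^2)$. Let $x$ be another vertex of $C_j$, and choose a vertex $x'$
of $C_j$ on the opposite side of $e_j$. The segment $[x,x']$ passes within
$O(\eps_*h_j)$ of $e_j$, at a point that divides it in a ratio $\simeq1$. At that point
$\varphi=O_N(\eps_*h_0^2)$. Together with the lower bound at $x'$, this gives
$\varphi(x)=O_N(\eps_*h_0^2)$ and proves \eqref{onsphere}.

For small $\eps_*$, \eqref{onsphere} places $C_j$ in the ball $B(c_{K_0},2R_{K_0})$, so
$h_j\lesssim h_0$. For the converse, let $x$ be a vertex of $C_j$ and let $b$ be the
centroid of $K_0$. By \eqref{Q}, $\pi_0(b)\le-c_1h_0^2$ with $c_1\simeq1$. For
$0<t<1$, the point $y=x+t(b-x)$ lies in some element $K$, and
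$h_K\lesssim h_j+th_0$ by Lemma~\ref{size}. The interpolant of $\pi_0$ is nonnegative,
so $\pi_0(y)\ge-Q(y)\ge-R_K^2$. The convexity of $\pi_0$ now gives
\[
 c_1th_0^2\le\pi_0(x)+R_K^2\le O_N(\eps_*h_0^2)+O(h_j^2+t^2h_0^2).
\]
Choose $t$ small and independent of $N$, and then $\eps_*$ small. It follows that
$h_j\gtrsim h_0$.
\end{proof}

\subsection{The inequality}
Let $v\in L^2(\Omega)$ and $\hat v\in M_h$. Denote by $v_K$ the mean of $v$ on $K$ and
by $a_F$ the mean of $\hat v$ on $F$. We say that numbers $\nu_K\ge0$ \emph{control}
the pair $\bm v=\{v,\hat v\}$ if
\begin{align}
 \|v-v_K\|_K+|K|^{1/2}|a_F-v_K|&\lesssim h_K\nu_K
   &&\text{for all $K$ and $F\subset\dK$},\label{ca}\\
 \Bigl|\int_{\dK}\hat v\,n\Bigr|&\lesssim|K|^{1/2}\nu_K&&\text{for all }K,\label{cb}\\
 \|\hat v-v_K\|_{\dK}&\lesssim h_K^{1/2}\nu_K&&\text{for all regular }K.\label{cc}
\end{align}

\begin{lemma}\label{control}
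If $v$ is element-wise in $H^1$, then $\nu_K=\enorm{\bm v}_K$ controls $\bm v$. If $v$
is element-wise of degree at most $k-1$, then $\nu_K=\|G\bm v\|_K$ controls $\bm v$.
\end{lemma}

\begin{proof}
Let $x_F$ be the vertex opposite to $F$, and put $\rho_F=(x-x_F)/(3|K|)$. Then
$\dv\rho_F=1/|K|$, and $\rho_F\cdot n$ equals $1/|F|$ on $F$ and zero on the other
faces. Also $\|\rho_F\|_K\le h_K|K|^{-1/2}$. For $\rho=\rho_F$ and for constant $\rho$,
\begin{equation}\label{tested}
 \Bigl|-\int_Kv\dv\rho+\int_{\dK}\hat v\,\rho\cdot n\Bigr|\lesssim\nu_K\|\rho\|_K .
\end{equation}
In the second case this is immediate from \eqref{G}. In the first case the expression
equals $\int_K\nabla v\cdot\rho+\int_{\dK}\Pj(\hat v-v)\rho\cdot n$, and
$\|\rho\|_{\dK}^2\lesssim\mu_K\|\rho\|_K^2$. From \eqref{tested} we obtain \eqref{cb}
and the bound for $a_F-v_K$.

In the first case, the bound for $v-v_K$ is the Poincar\'e inequality on a convex set.
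In the second case, test \eqref{G} with a field $\rho\in RT(K)$ that has zero normal
trace and $\dv\rho=v-v_K$. The Piola map from the reference element provides such a
field with $\|\rho\|_K\lesssim h_K\|v-v_K\|_K$, whatever the shape of $K$.

Finally, \eqref{cc} concerns shape-regular elements. In the first case it follows from
the trace inequality and $\hat v-v_K=\Pj(\hat v-v)+\Pj(v-v_K)$. In the second case,
test \eqref{G} with a field whose normal trace is $\hat v-v_K$.
\end{proof}

\begin{proposition}\label{poincare}
Let $(\nu_K)$ control $\bm v$, and put $\nu^2=\sum_K\nu_K^2$. There are constants $a_Z$
such that
\[
 b_Z=h_Z^{-1}\|v-a_Z\|_Z+h_Z^{-1/2}\|\hat v-a_Z\|_{\partial Z}
\]
satisfies $\sum_Zh_Z^{3/2}b_Z\lesssim\nu$, where the sum is over all cells. Under
{\rm(H)}, also $\sum_Zb_Z^2\lesssim\nu^2$.
\end{proposition}

\begin{proof}
For a regular element take $a_Z=v_K$, so that $b_Z\lesssim\nu_K$. For any element $K$
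and any cluster $C$, whether or not it belongs to $\Cl$, we have
\begin{equation}\label{deltas}
 \delta_K(a)\lesssim h_K|K|^{-1/2}\nu_K,\qquad
 \delta_C(a)\lesssim h_C^{-1/2}\nu_C,\qquad \nu_C=\sum_{K\in C}\nu_K .
\end{equation}
The first bound follows from \eqref{ca}. The second follows from \eqref{cb}, because
\[
 |\Pi_C|\,(\bar a^+-\bar a^-)=\sum_{K\in C}\int_{\dK}\hat v\,n\cdot n_C .
\]
Apply Lemma~\ref{key} to $\Cl$. Since $|K|\simeq h_K^3$ for regular elements and
$\sum_Kh_K^3\lesssim1$, we get
\begin{equation}\label{oscbound}
 \sum_{C\in\Cl}h_C^2\osc_C(a)\lesssim\nu,\qquad\text{and under (H)}\quad
 \sum_{C\in\Cl}h_C\osc_C(a)^2\lesssim\nu^2 .
\end{equation}
For $C\in\Cl$, choose an outer face $F_0$, on $\partial\Omega$ if there is one, and put
$a_C=a_{F_0}$. In view of \eqref{oscbound}, it suffices to prove that
\begin{equation}\label{bC}
 b_C\lesssim h_C^{1/2}\osc_C(a)+\nu_C+\sum_{K\text{ sharing a face with }C}\nu_K .
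\end{equation}
An outer face $F$ either lies on $\partial\Omega$ or belongs to a regular element $K$.
Accordingly, $\|\hat v-a_F\|_F$ is zero or $O(h_C^{1/2}\nu_K)$, by \eqref{cc}. This
bounds the second term of $b_C$.

The first term needs a further argument, because an element $K\in C$ may be enclosed
by much flatter ones. We apply Lemma~\ref{key} again, at the scale of $K$. Let $\Cl'$
consist of those clusters of $\Cl(\phi_K/2)$ that meet $C$ in an element. They are
contained in $C$, because $C$ is a cluster with parameter at least $\phi_K$, and none
of them contains $K$. The elements of $C$ outside them have volume $\gtrsim|K|$.

Define $a'_F=a_F-a_C$ on the faces of the elements of $C$, and $a'_F=0$ on all other
faces. Then $a'$ vanishes on $\partial\Omega$. For an element $K'\notin C$, the number
$\delta_{K'}(a')$ is at most $2\osc_C(a)$, and it is zero unless $K'$ shares a face
with $C$. For the clusters of $\Cl'$ and the other elements of $C$, \eqref{deltas}
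gives $\delta_Z(a')\lesssim h_C|K|^{-1/2}\nu_C$. Hence \eqref{l1} yields
\[
 \osc_{C'}(a)=\osc_{C'}(a')\lesssim\osc_C(a)+h_C|K|^{-1/2}\nu_C
 \qquad\forall C'\in\Cl' .
\]
Join a face of $K$ to $F_0$ by a path of at most $L$ elements of $C$. The path enters
and leaves each $C'\in\Cl'$ through outer faces of $C'$. Adding the increments of $a$
along it and using \eqref{ca}, we find
\[
 |v_K-a_C|\lesssim\osc_C(a)+h_C|K|^{-1/2}\nu_C .
\]
By \eqref{ca} again, $\|v-a_C\|_K\lesssim h_C^{3/2}\osc_C(a)+h_C\nu_C$. This proves
\eqref{bC}.
\end{proof}

\section{Error analysis}

Let $u$ be the solution of \eqref{poisson}. It belongs to $H^2(\Omega)$ by convexity.
We write $\bm u$ for the pair formed by $u$ and its trace on the faces. To treat our
two settings together, let $1\le m\le k$ and define
\[
 E(u)=\begin{cases}
 E_m(u)&\text{if (H) holds and }u\in H^{m+1}(\Omega),\\
 h^m|u|_{W^{m+1,\infty}(\Omega)}&\text{if only \eqref{re} holds and }
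 u\in W^{m+1,\infty}(\Omega).
 \end{cases}
\]
For an element-wise $H^1$ vector field $\xi$, put
\[
 \Lambda(\xi;\bm v)=-(\dv\xi,v)+\an{\xi\cdot n,\hat v}_{\dT}.
\]
If $v$ is element-wise in $H^1$, this equals
$(\xi,\nabla v)+\an{\xi\cdot n,\hat v-v}_{\dT}$. For $\hat v\in M_h$ we have
$\Lambda(\nabla u;\bm v)=(f,v)$. In particular, $B_h(\bm u,\bm v)=(f,v)$ for all
$\bm v\in\bm V_h$.

\begin{lemma}[Consistency]\label{cons}
Let $\bm w$ and $\eta=u-w$ be as in Lemma~\ref{approx}, and let $(\nu_K)$ control
$\bm v$. Then $\sum_ZD_Z^2\lesssim E(u)^2$ and
\[
 |\Lambda(\nabla\eta;\bm v)|\lesssim E(u)\,\nu .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{approx} and $\sum_Kh_K^3\lesssim1$. On a cell
$Z$, the function $\eta$ is the restriction of an $H^2(\Omega)$ function. So the
contributions of the faces inside $Z$ cancel, and by the divergence theorem we may
subtract $a_Z$ from both $v$ and $\hat v$. This gives
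\[
 |\Lambda(\nabla\eta;\bm v)|
 =\Bigl|\sum_Z\Bigl(-\int_Z\Delta\eta\,(v-a_Z)
 +\int_{\partial Z}\partial_n\eta\,(\hat v-a_Z)\Bigr)\Bigr|
 \lesssim\sum_ZD_Zb_Z .
\]
Under (H), use the Cauchy--Schwarz inequality and the second bound of
Proposition~\ref{poincare}. Otherwise use
$D_Z\lesssim h_Z^{3/2}h^m|u|_{W^{m+1,\infty}(\Omega)}$ and the first bound.
\end{proof}

\begin{theorem}[Energy error]\label{energy}
Let the mesh satisfy \eqref{re}, and let $k\ge1$. The solution of the reduced HDG
scheme \eqref{hdg} satisfies
\[
 \enorm{\bm u-\bm u_h}\lesssim E(u).
\]
The constant does not depend on the flatness of the elements. In particular, the
error is $O(h^k)$ if $u\in W^{k+1,\infty}(\Omega)$, and also if
$u\in H^{k+1}(\Omega)$ and {\rm(H)} holds.
\end{theorem}

\begin{proof}
Let $\bm v=\bm u_h-\bm w$. By \eqref{coer} and the consistency of the scheme,
\[
 \enorm{\bm v}^2\lesssim B_h(\bm u-\bm w,\bm v)
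 =\Lambda(\nabla\eta;\bm v)+s\an{\partial_nv,\Pj(w-\hat w)}_{\dT}
 +\an{\tau\Pj(w-\hat w),\Pj(\hat v-v)}_{\dT}.
\]
The first term is $O(E(u)\enorm{\bm v})$ by Lemmas~\ref{control} and~\ref{cons}. So
are the other two, by \eqref{wh} and the definition of $D_Z$. Hence
$\enorm{\bm v}\lesssim E(u)$. Finally,
$\enorm{\bm u-\bm w}^2\le\sum_ZD_Z^2\lesssim E(u)^2$.
\end{proof}

\begin{theorem}[$L^2$-error]\label{L2}
Assume \eqref{re} and {\rm(H)}. Let $s=1$ and $u\in H^{m+1}(\Omega)$ with
$1\le m\le k$. Then
\[
 \|u-u_h\|_\Omega\lesssim hE_m(u)\le h^{m+1}|u|_{H^{m+1}(\Omega)} .
\]
\end{theorem}

\begin{proof}
Put $e=u-u_h$ and $\bm e=\{e,\Pj u-\hat u_h\}$, so that
$\enorm{\bm e}=\enorm{\bm u-\bm u_h}$. Let $\psi\in H_0^1(\Omega)$ solve
$-\Delta\psi=e$. Then $|\psi|_{H^2(\Omega)}\lesssim\|e\|_\Omega$ and
$\|e\|_\Omega^2=\Lambda(\nabla\psi;\bm e)$. Let $\bm\psi_h=\{\psi_h,\hat\psi_h\}$ be
the approximation of $\psi$ from Lemma~\ref{approx} with $m=1$. Write
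$\chi=\psi-\psi_h$ and $j=\Pj(\hat\psi_h-\psi_h)$. Subtracting the identity
$B_h(\bm u-\bm u_h,\bm\psi_h)=0$, we obtain
\[
 \|e\|_\Omega^2=\Lambda(\nabla\chi;\bm e)
 -\an{\partial_ne,\hat\psi_h-\psi_h}_{\dT}-\an{\tau\Pj(\hat e-e),j}_{\dT}.
\]
The normal derivatives of $w$ and $u_h$ have degree at most $k-1$, and
$\an{\partial_nu,(\I-\Pj)\psi}_{\dT}=0$. Therefore
\[
 \an{\partial_ne,\hat\psi_h-\psi_h}_{\dT}
 =\an{\partial_n(w-u_h),j}_{\dT}+\an{\partial_n\eta,j}_{\dT}
 +\an{\partial_n\eta,(\I-\Pj)\chi}_{\dT}.
\]
Each of the five resulting terms is $O(E_m(u)E_1(\psi))$. For
$\Lambda(\nabla\chi;\bm e)$, this follows from Lemma~\ref{cons} applied to $\psi$ and
from Theorem~\ref{energy}. For the others, use Lemma~\ref{approx},
Theorem~\ref{energy}, \eqref{wh} and $h_K^{-1}\lesssim\mu_K$. Since
$E_1(\psi)\lesssim h\|e\|_\Omega$, the proof is complete.
\end{proof}

\begin{theorem}[Crouzeix--Raviart and Raviart--Thomas methods]\label{crrt}
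Let the mesh satisfy \eqref{re}. Then
\[
 \|\nabla(u-u_{\rm CR})\|_\Omega\lesssim E(u)\quad(m=k=1),\qquad
 \|\nabla u-\sigma_h\|_\Omega\lesssim E(u)\quad(1\le m\le k).
\]
\end{theorem}

\begin{proof}
Let $u_I$ be the element-wise linear function with the same face means as $u$. Its
gradient is the element-wise mean of $\nabla u$, so
$\|\nabla(u-u_I)\|_\Omega\le\|\nabla\eta\|_\Omega$. Put $v=u_{\rm CR}-u_I$, and let
$\hat v$ consist of its face means. Then $\enorm{\bm v}=\|\nabla v\|_\Omega$ and
$\Lambda(\nabla w;\bm v)=(\nabla w,\nabla v)$. Consequently,
\[
 \|\nabla v\|_\Omega^2=(f,v)-(\nabla u,\nabla v)
 =\Lambda(\nabla\eta;\bm v)-(\nabla\eta,\nabla v)\lesssim E(u)\|\nabla v\|_\Omega .
\]

For the mixed method, let $\bm p_I$ consist of the $L^2$-projections of $u$ of degree
$k-1$ on the elements and on the faces. By \eqref{G}, $G\bm p_I$ is the element-wise
$L^2$-projection of $\nabla u$ onto $RT(K)$. As $\nabla w|_K\in RT(K)$, we have
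$\|\nabla u-G\bm p_I\|_\Omega\le\|\nabla\eta\|_\Omega$. Put $\bm v=\bm p_h-\bm p_I$.
Since $\Lambda(\nabla w;\bm v)=(\nabla w,G\bm v)$,
\[
 \|G\bm v\|_\Omega^2=(f,v)-(\nabla u,G\bm v)
 =\Lambda(\nabla\eta;\bm v)-(\nabla\eta,G\bm v)\lesssim E(u)\|G\bm v\|_\Omega .
\]
In both cases we have used Lemmas~\ref{control} and~\ref{cons}. The triangle
inequality finishes the proof.
\end{proof}

\section{Comparison with conforming elements}

The preceding theorems have no counterpart for Lagrange elements. We show this on a
perturbed cubic lattice, which is the classical source of slivers. The mechanism is a
three-dimensional form of the locking by bands of degenerate elements described in
\cite{Ku}.

\begin{theorem}\label{lagrange}
Let $\Omega=(0,1)^3$ and $k\ge1$. There are a function $u\in C_0^\infty(\Omega)$ and a
sequence of quasi-uniform Delaunay meshes with $h\to0$ and $\gamma=2$ such that
\[
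 \|\nabla(u-v)\|_\Omega\gtrsim h^{k-1}
\]
for every continuous element-wise polynomial $v$ of degree at most $k$.
\end{theorem}

\begin{proof}
Let $N$ be large, $H=1/N$ and $0<t\le H^3$. Take the lattice points $(iH,jH,lH)$ of
$\overline\Omega$. For $0<l<N$, move each of them vertically by $(-1)^{i+j}t$. Let $\T$
be any Delaunay triangulation of the resulting set. Every point of $\overline\Omega$
is within $H$ of a vertex.

We first check that each circumcenter $c$ lies in $\overline\Omega$. Suppose that
$d=\dist(c,\Omega)>0$. The circumradius is then at most $d+H$, and $c$ lies beyond the
plane of some side of the cube by at least $d/\sqrt3$. The element has a vertex $x$
off that plane. Let $x'$ be the lattice neighbor of $x$ in the direction of the plane.
For the top or the bottom of the cube, $x'$ is clearly closer to $c$ than $x$ is. For
the other sides,
\[
 |x'-c|^2-|x-c|^2\le-H^2-2Hd/\sqrt3+4t(d+H)+4t^2<0 .
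\]
Both cases contradict the Delaunay property. Hence $R_K\le H$ and $\ell_K\ge H-t$, so
\eqref{re} holds with $\gamma=2$ and $h_K\simeq H$.

The four corners of a lattice square in a perturbed layer span a sliver $S$ with
$|S|\simeq tH^2$. Its closed circumball contains no other vertex, so $S\in\T$. An
element that shares a face with $S$ has its fourth vertex in another layer, by
Lemma~\ref{circle}. It is therefore shape-regular.

Choose $u\in C_0^\infty(\Omega)$ with $u=x_1^kx_2$ on $[\frac14,\frac34]^3$. In what
follows we use only elements inside this cube. Let $e$ be one of the two edges of $S$
that are nearly parallel to the $x_1$-axis. Let $D_e$ be the $k$-th difference at
$k+1$ equidistant points of $e$, including its endpoints, in the order of increasing
$x_1$. Then $D_eu=k!\,(H/k)^kx_2(e)$. Let $K_e$ be a shape-regular element containing
$e$. Comparison with a Taylor polynomial of $u$ gives
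\begin{equation}\label{edge}
 |D_e(u-v)|\lesssim H^{-1/2}\|\nabla(u-v)\|_{K_e}+H^{k+1}.
\end{equation}
Let $e'$ be the other such edge of $S$. The functional $D_e-D_{e'}$ vanishes on the
polynomials of degree at most $k$ that do not depend on $x_3$. Scale $x_1,x_2$ by $H$
and $x_3$ by $t$, and use $\partial_3u=0$. This yields
\begin{equation}\label{sliver}
 |D_ev-D_{e'}v|\lesssim t|S|^{-1/2}\|\partial_3v\|_S
 \lesssim t^{1/2}H^{-1}\|\nabla(u-v)\|_S .
\end{equation}

Now let $e$ and $e''$ be the end edges of a row of $\lfloor N/4\rfloor$ consecutive
slivers in the $x_2$-direction. Then $|D_eu-D_{e''}u|\gtrsim H^k$. By \eqref{edge},
\eqref{sliver} and the Cauchy--Schwarz inequality, for large $N$,
\[
 H^{2k}\lesssim H^{-1}\|\nabla(u-v)\|_{K_e\cup K_{e''}}^2
 +NtH^{-2}\sum_{S\text{ in the row}}\|\nabla(u-v)\|_S^2 .
\]
There are $\simeq N^3$ such rows. Each $K_e$ occurs for $O(1)$ of them, and each
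sliver for $O(N)$. Summing over the rows gives
\[
 H^{2k-3}\lesssim(H^{-1}+tH^{-4})\,\|\nabla(u-v)\|_\Omega^2 .
\]
Since $t\le H^3$, the assertion follows.
\end{proof}

For $k=1$, the conforming method does not converge on these meshes. On the very same
meshes, the three methods of Sect.~3 converge with first order, uniformly in $t$.

\section{Conclusion}

For the reduced HDG, Crouzeix--Raviart and Raviart--Thomas methods on tetrahedral
meshes, the chunkiness condition can be replaced by the radius--edge condition that
Delaunay refinement provides. No bound on dihedral angles or volumes is needed, and
this distinguishes these methods from conforming elements of every degree.

The results have three limitations. They are proved for convex polyhedra. On graded
meshes that are not Delaunay, we obtain the optimal order only under
$W^{k+1,\infty}$ regularity. Finally, they concern the discretization error: the
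matrices contain entries of size $h_K/\phi_K$, and the efficient solution of the
linear systems is a separate question.

\end{document}
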